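\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{problem}[subsection]{Open problem}

\numberwithin{equation}{section}

\newenvironment{tfae}
{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
{\end{enumerate}}

\newcommand{\defn}{\textbf}
\newcommand{\noproof}{\hfill\qed}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\normal}{\lhd}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathbb{K}}
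\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nor}{\mathsf{Nor}}
\newcommand{\SplExt}{\mathsf{SplExt}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Action representability without algebraic coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an action representable semi-abelian category need not be algebraically coherent, even if it is a finitely generated variety with normalisers. In particular, action accessibility does not imply algebraic coherence; this settles the remaining half of an open problem of Cigoli, Gray and Van der Linden. The proof compares \emph{split extension cores} with actors in \emph{locally semisimple} varieties, where we reduce the existence of either to a condition on the finite simple algebras. Over each finite field we obtain a variety of non-associative algebras which is action representable but not algebraically coherent, and another one which is algebraically coherent but not action accessible. Neither exists over an infinite field.
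\end{abstract}

\maketitle

\section{Introduction}
This article shows that an \emph{action representable} semi-abelian category~\cite{JMT,BJK} need not be \emph{algebraically coherent}~\cite{acc}. The first condition says that the actions on any given object are classified by a single object, its \emph{actor}, in the way actions on a group are classified by its automorphism group. The second says that the change-of-base functors of the fibration of points preserve jointly extremally epimorphic pairs. Our counterexample (Theorem~\ref{Main theorem}) is the variety generated by an explicit four-dimensional algebra over an arbitrary finite field. It has normalisers as well.

It follows that \emph{action accessibility}~\cite{BJ09}, a weak form of action representability, does not imply algebraic coherence. The question how these two conditions are related is raised by Cigoli, Gray and Van der Linden in Open Problem~6.28 of~\cite{acc}.

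\subsection{Coherence and accessibility.}
The standard examples do not tell the conditions apart. Orzech categories of interest satisfy both~\cite{Montoli,acc}, and Garc\'ia-Mart\'inez, Tsishyn, Van der Linden and Vienne~\cite{GTVV} showed that the two are equivalent for varieties of non-associative algebras over an infinite field. Cappelletti~\cite{Cappelletti} answered one half of the problem: lattice-ordered abelian groups are algebraically coherent, but not action accessible. Equationally linear Heyting semilattices are a recent second example of this kind~\cite{ELH}. To our knowledge, the other half has remained open, also with action accessibility strengthened to the existence of normalisers~\cite{Bourn-Gray}, to action representability, or to both.

\subsection{Split extension cores.}
Our approach rests on an idea of Bourn, Cigoli, Gray and Van der Linden~\cite{Logoi}. They prove that a semi-abelian variety is algebraically coherent exactly when it has \emph{split extension cores}: whenever $B$ acts on $X$, each subalgebra of $X$ contains a largest $B$-invariant one. They also obtain centralisers from cores, by taking the core of a diagonal.

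Seen in this way, coherence and the existence of normalisers are properties of one and the same relation, ``$B$ normalises $S$''. Cores exist when this relation is stable under joins in the variable~$S$, and normalisers exist when it is stable under joins in the variable $B$. We construct a finite simple algebra in which only the second kind of stability holds, and show that this suffices for all algebras in the variety it generates to have an actor.

\subsection{Locally semisimple varieties.}
For this last step we study the locally finite varieties whose finite members are products of simple non-abelian algebras. They are always action accessible (Theorem~\ref{Theorem Accessible}). They are action representable if and only if centralisers exist in their finite simple algebras (Theorem~\ref{Theorem Actors}); this extends the case of Boolean rings, due to Borceux, Janelidze and Kelly~\cite{BJK}. Theorem~\ref{Theorem Cores} determines what more is needed for cores to exist.

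\subsection{Algebras over a finite field.}
We also construct a three-dimensional algebra over any finite field whose variety is algebraically coherent but not action accessible (Theorem~\ref{Theorem Converse}). Hence each of the two implications of~\cite{GTVV} holds over a field if and only if that field is infinite (Theorem~\ref{Theorem Fields}).

\subsection{Structure of the text.}
Section~\ref{Section Cores} fixes the terminology and expresses cores in terms of normalising subalgebras. Locally semisimple varieties are introduced in Section~\ref{Section Semisimple}, and their actors and cores are the subject of Section~\ref{Section Actors}. Sections~\ref{Section Example} and~\ref{Section Converse} contain the two counterexamples. We draw some consequences in Section~\ref{Section Consequences}.

\section{Cores, centralisers and normalisers}\label{Section Cores}
Throughout, $\V$ is a semi-abelian variety of finitary algebras. We write $S\meet T$ for the intersection of two subalgebras, $S\join T$ for the subalgebra they generate, and $N\normal A$ when $N$ is a kernel. Subalgebras $S$, $C\leq A$ \defn{commute} when some morphism $S\times C\to A$ restricts to the two inclusions. An algebra is \defn{abelian} when it commutes with itself. We shall freely use the following standard facts; see~\cite{BB} for the first two.
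\begin{itemize}
\item[(F1)] Normal subalgebras are stable under inverse images, products, and images along surjections. A surjection is the cokernel of its kernel, and a morphism with zero kernel is injective.
\item[(F2)] Commuting pairs are stable under subalgebras, images and products. Commuting subalgebras are normal in their join. If $N$, $N'\normal A$ and $N\meet N'=0$, then $N$ and $N'$ commute and $N\join N'\cong N\times N'$.
\item[(F3)] Let $(S_i)_i$ and $(C_i)_i$ be increasing families of subalgebras of $A$, indexed by a directed set, with unions $S$ and $C$. If each $S_i$ commutes with $C_i$, then $S$ commutes with $C$. If $S_i\normal C_i$ for each $i$, then $S\normal C$.
\end{itemize}
Fact (F3) holds because directed colimits commute with finite limits, while a morphism $S_i\times C_i\to A$ is determined by its two restrictions.

\begin{definition}
Let $S$, $B\leq A$. We say that $B$ \defn{normalises} $S$ when $S\normal S\join B$. The \defn{normaliser} of $S$ is the largest subalgebra of $A$ in which $S$ is normal, and the \defn{centraliser} $Z_A(S)$ is the largest subalgebra of $A$ which commutes with $S$, provided these exist.
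\end{definition}

In a split extension
\begin{equation}\label{Split extension}
\xymatrix{Y \ar[r] & A \ar@<.5ex>[r]^{\alpha} & B \ar@<.5ex>[l]^{\beta}}
\end{equation}
we regard $Y=\Ker(\alpha)$ and $B$ as subalgebras of $A$, so that $A=Y\join B$ by protomodularity. The \defn{split extension core} of $S\leq Y$ is the largest sub-split extension over $B$ whose kernel is contained in $S$, if there is one. By Lemma~4.2 and Proposition~4.5 of~\cite{Logoi}, this agrees with the definition given there.

\begin{theorem}[{\cite[Corollary~4.4 and Theorem~7.3]{Logoi}}]\label{Theorem Logoi}
A semi-abelian variety is algebraically coherent if and only if it has split extension cores. In that case, it has centralisers.\noproof
\end{theorem}

We use cores through the next criterion. Its ``only if'' part also follows from the results on joins of subactions in~\cite[Section~3]{acc}.

\begin{proposition}\label{Proposition Criterion}
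The variety $\V$ has split extension cores if and only if, in each algebra of $\V$, a subalgebra which normalises $S$ and $T$ also normalises $S\join T$.
\end{proposition}
\begin{proof}
In~\eqref{Split extension}, a subalgebra $S\leq Y$ is the kernel of a sub-split extension over $B$ if and only if $B$ normalises it. Indeed, the middle object of such an extension must be $S\join B$. Conversely, if $S\normal S\join B$, then the surjection $B\to (S\join B)/S$ has a left inverse induced by $\alpha$, so that $S=Y\meet(S\join B)$. Thus a core of $S$ amounts to a largest subalgebra of $S$ normalised by $B$.

If the stated condition holds, then the subalgebras of $S$ normalised by $B$ form a directed family, and by (F3) its union is the largest one.

Now suppose that cores exist, and let $B\leq A$. Consider $A\times 0$ as the kernel of the projection $A\times B\to B$, split by the diagonal $\Delta_B$. By (F1), $B$ normalises $S\leq A$ if and only if $\Delta_B$ normalises $S\times 0$. So if $B$ normalises $S$ and $T$, then the kernel of the core of $(S\join T)\times 0$ contains $S\times 0$ and $T\times 0$. It is therefore all of $(S\join T)\times 0$, and $B$ normalises $S\join T$.
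\end{proof}

\subsection{Accessibility and representability.}
Let $\SplExt(Y)$ be the category of split extensions with kernel $Y$, whose morphisms are those which are the identity on $Y$. An object is \defn{faithful} when every object admits at most one morphism to it. The variety $\V$ is \defn{action accessible}~\cite{BJ09} if, for each $Y$, every object of $\SplExt(Y)$ admits a morphism to a faithful one. It is \defn{action representable}~\cite{BJK} if each $\SplExt(Y)$ has a terminal object.

We write $\Nor(Y)$ for the category of algebras which contain $Y$ as a normal subalgebra, with the morphisms that are the identity on $Y$. Each $M$ in $\Nor(Y)$ gives rise to a split extension
\[
E(M)\colon\quad
\xymatrix@C=3.5em{Y \ar[r]^-{\langle 1,0\rangle} & M\times_{M/Y}M \ar@<.5ex>[r]^-{\pi_2} & M. \ar@<.5ex>[l]^-{\langle 1,1\rangle}}
\]

\begin{lemma}\label{Lemma E}
Morphisms from~\eqref{Split extension} to $E(M)$ in $\SplExt(Y)$ correspond bijectively to morphisms $A\to M$ in $\Nor(Y)$.
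\end{lemma}
\begin{proof}
Given $m\colon A\to M$ in $\Nor(Y)$, the composite $A\to M/Y$ factors through $\alpha$. Hence $\langle m,m\beta\alpha\rangle$ takes values in $M\times_{M/Y}M$, and together with $m\beta\colon B\to M$ it forms a morphism of split extensions. Conversely, if $(v,w)$ is such a morphism, then $m=\pi_1v$ is the identity on $Y$, while $w=m\beta$ and $v=\langle m,w\alpha\rangle$.
\end{proof}

\section{Locally semisimple varieties}\label{Section Semisimple}
An algebra is \defn{simple} when it has exactly two normal subalgebras.

\begin{definition}
A semi-abelian variety is \defn{locally semisimple} when each of its finitely generated algebras is finite and is a (possibly empty) product of simple non-abelian algebras.
\end{definition}

The following lemma is a form of a classical argument on subdirect products. For locally finite varieties of non-associative algebras in general, see~\cite{BO}.

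\begin{lemma}\label{Lemma Generation}
\begin{enumerate}
\item In a finite product of simple non-abelian algebras, each normal subalgebra is the product of some of the factors.
\item Let $X$ be a finite algebra in $\V$ all of whose subalgebras are products of simple non-abelian algebras. Then the variety $\Var(X)$ generated by $X$ is locally semisimple, and its finite simple algebras embed into $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $N\normal\prod_iP_i$. If $N$ does not contain $P_i$, then $N\meet P_i=0$, so that $N$ commutes with $P_i$. Then $\pi_i(N)$ is a normal subalgebra of $P_i$ which commutes with~$P_i$, and hence is zero.

(2) Let $F\leq P_1\times\dots\times P_n$ be a subdirect product of simple algebras, and let $F'$ be its projection to the first $n-1$ factors. The kernel of $F\to F'$ is a normal subalgebra of $P_n$, so either $F\cong F'$ or $F=F'\times P_n$. By induction, $F$ is isomorphic to the product of some of the $P_i$.

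A finitely generated free algebra of $\Var(X)$ embeds into a finite power of $X$. It is thus a subdirect product, and therefore a product, of finitely many simple non-abelian subalgebras of $X$. By (1), so are its quotients.
\end{proof}

Until the end of Section~\ref{Section Actors}, we assume that $\V$ is locally semisimple. Its only abelian algebra is then $0$. In particular, \emph{a subalgebra of $G$ which commutes with $G$ is zero}.

\begin{lemma}\label{Lemma Complement}
If $N\normal F$ and $F$ is finite, then $Z_F(N)$ exists and $F=N\times Z_F(N)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lemma Generation} we have $F=N\times N'$ for some $N'$. If $C\leq F$ commutes with $N$, then so does its projection to $N$. This projection is therefore zero, and $C\leq N'$.
\end{proof}

So all actions on finite algebras are inner. To exploit this for an infinite algebra~$Y$, we use reduced powers. For a directed set $I$, let $Y_I$ be the quotient of $Y^I$ in which two families are identified when they agree from some index on. We identify $Y$ with the subalgebra of classes of constant families.

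Given $A$ in $\Nor(Y)$, let $I(A)$ be the directed set of finite subalgebras of $A$. For $F\in I(A)$, Lemma~\ref{Lemma Complement} provides a retraction $\rho_F\colon F\to Y\meet F$ with kernel $Z_F(Y\meet F)$. Any finite subset of $A$ lies in all sufficiently large $F$, so we obtain a morphism
\begin{equation}\label{Equation Rho}
\rho\colon A\to Y_{I(A)}\colon a\mapsto (\rho_F(a))_{F\ni a}
\end{equation}
which is the identity on $Y$.

\begin{lemma}\label{Lemma Kernel}
The kernel of $\rho$ is the centraliser of $Y$ in $A$. In particular, $Z_A(Y)$ exists, is normal in $A$, and meets $Y$ trivially.
\end{lemma}
\begin{proof}
The kernel meets $Y$ trivially, so it commutes with $Y$ by (F2). If $C$ commutes with $Y$, then $C\meet F$ commutes with $Y\meet F$, so that $\rho_F(C\meet F)=0$ for all $F$. Hence $\rho(C)=0$.
\end{proof}

Let us call $M$ in $\Nor(Y)$ \defn{tight} when $Z_M(Y)=0$. As in~\cite{Gray15} and~\cite[Lemma~7.2]{Logoi}, we compare two actions by means of a diagonal.

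\begin{lemma}\label{Lemma Tight}
Let $A$ and $M$ be objects of $\Nor(Y)$.
\begin{enumerate}
\item The quotient $A/Z_A(Y)$ is a tight object of $\Nor(Y)$.
\item If $M$ is tight, then there is at most one morphism $A\to M$ in $\Nor(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{Lemma Kernel}, $Y$ embeds as a normal subalgebra into the quotient, where its centraliser is normal and meets $Y$ trivially. The inverse image of this centraliser in $A$ has the same two properties. It thus commutes with $Y$, and lies in $Z_A(Y)$.

(2) Let $f$, $g\colon A\to M$ be such morphisms, and let $R\leq M\times M$ be the image of $\langle f,g\rangle$. The diagonal $\Delta_Y$ is normal in $R$. Take $F\in I(M)$, put $G=Y\meet F$, and let $R'\leq G\times G$ be the image of $R\meet(F\times F)$ under $\rho_F\times\rho_F$. Since $\Delta_G=\Delta_Y\meet(F\times F)$, we have $\Delta_G\normal R'$ by (F1), so that $R'=\Delta_G\times C$ by Lemma~\ref{Lemma Complement}. Both projections of $C$ are subalgebras of $G$ which commute with $G$. Hence $C=0$ and $R'=\Delta_G$.

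It follows that $\rho_F(f(a))=\rho_F(g(a))$ whenever $F$ contains $f(a)$ and $g(a)$, which means that $\rho f=\rho g$. Since $M$ is tight, $\rho$ is injective by Lemma~\ref{Lemma Kernel}.
\end{proof}

\begin{theorem}\label{Theorem Accessible}
Every locally semisimple variety is action accessible.
\end{theorem}
\begin{proof}
By Lemmas~\ref{Lemma E} and~\ref{Lemma Tight}, the split extension~\eqref{Split extension} admits a morphism to $E(A/Z_A(Y))$, and the latter is faithful.
\end{proof}

\section{Existence of actors; existence of cores}\label{Section Actors}
We now reduce action representability to a condition on the finite simple algebras. The actor is obtained by amalgamating normal monomorphisms inside a reduced power; the link between representability and amalgamation is due to~\cite{BJK}.

\begin{theorem}\label{Theorem Actors}
For a locally semisimple variety $\V$, the following are equivalent:
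\begin{tfae}
\item in each finite simple algebra of $\V$, every subalgebra has a centraliser;
\item $\V$ has centralisers;
\item $\V$ has normalisers;
\item $\V$ is action representable.
\end{tfae}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Write a finite algebra $F$ as a product $\prod_iP_i$ of simple ones. By (F2), $C$ commutes with $S$ in $F$ if and only if $\pi_i(C)$ commutes with $\pi_i(S)$ for all~$i$. So $\prod_iZ_{P_i}(\pi_i(S))$ is the centraliser of $S$.

For arbitrary $S\leq A$, let $(C_j)_j$ be the family of all subalgebras which commute with $S$. For each finite $F\leq A$, the algebra $C_F=\bigvee_j(C_j\meet F)$ is contained in $Z_F(S\meet F)$. The directed union of the $C_F$ is $\bigvee_jC_j$, which commutes with $S$ by~(F3).

(ii) $\Rightarrow$ (iii). If $F$ is finite, then $S\join Z_F(S)$ is the normaliser of $S\leq F$. Indeed, $S$ is normal in it, and $S\normal C\leq F$ implies $C=S\join Z_C(S)$ by Lemma~\ref{Lemma Complement}.

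For arbitrary $S\leq A$, let $(C_j)_j$ be the family of all subalgebras in which $S$ is normal. For each finite $F\leq A$, the algebra $C_F=\bigvee_j(C_j\meet F)$ lies between $S\meet F$ and its normaliser in $F$. So $S\meet F\normal C_F$, and $S\normal\bigvee_jC_j$ by~(F3).

(iii) $\Rightarrow$ (iv). By Lemma~\ref{Lemma E}, it is enough to find a terminal object in $\Nor(Y)$. We first bound the size of a tight object $M$. Let $L$ be the free algebra on one generator. An element $a\in M$ determines a morphism $h_a\colon Y+L\to M$ which is the identity on $Y$. If $h_a$ and $h_b$ have the same kernel $K$, then they induce two morphisms $(Y+L)/K\to M$ in $\Nor(Y)$, so that $a=b$ by Lemma~\ref{Lemma Tight}. Thus $M$ has at most as many elements as $Y+L$ has subsets.

We may therefore choose a set $(M_j)_{j\in J}$ of representatives of the isomorphism classes of tight objects. The product $I=\prod_jI(M_j)$ is a directed set, and its projections induce morphisms $Y_{I(M_j)}\to Y_I$. Composing these with~\eqref{Equation Rho}, we find morphisms $M_j\to Y_I$ which are the identity on $Y$. Since $Y$ is normal in each of their images, they all factor through the normaliser $N$ of $Y$ in $Y_I$.

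By Lemma~\ref{Lemma Tight}, every object of $\Nor(Y)$ maps to some $M_j$, hence to $N$, and hence to the tight object $N/Z_N(Y)$. By the same lemma, this last object is terminal.

(iv) $\Rightarrow$ (i). Let $P$ be finite, and let $C_1$, $C_2\leq P$ commute with $S\leq P$. We must show that $C_1\join C_2$ commutes with $S$. Let $D\leq P^{\N}$ consist of the eventually constant sequences, let $\ell\colon D\to P$ take the eventual value, and put $Y=\ell^{-1}(S)$.

We claim that for each $A$ in $\Nor(Y)$, the inclusion $Y\to P^{\N}$ has a unique extension to $A$. Let $P_n\normal Y$ consist of the sequences which vanish outside $n$. If $P_n\leq F\in I(A)$, then $P_n$ is a direct factor of $Y\meet F$, which is a direct factor of $F$. So $P_n$ is a normal subalgebra and a retract of $F$, and $P_n\normal A$ by (F3). Since $P_n$ is tight in $\Nor(P_n)$, an algebra in which it is normal has at most one retraction onto it. The retractions $F\to P_n$ are therefore compatible, and combine into the unique retraction $A\to P_n$. On $Y$, this is necessarily the $n$-th projection. The claim follows.

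Now $A_i=\ell^{-1}(S\join C_i)$ is an object of $\Nor(Y)$ for $i=1$, $2$. Both $E(A_i)$ map to the terminal object of $\SplExt(Y)$. Let $H$ be its middle object, and let $p\colon H\to P^{\N}$ be given by the claim. By uniqueness, the composite $A_i\times_{A_i/Y}A_i\to H\to P^{\N}$ is the first projection. Hence $p(H)$ contains $A_1$ and $A_2$. Since $Y\normal p(H)$, we have $Y\normal A_1\join A_2$. Applying $\ell$, we see that $S$ is normal in $S\join C_1\join C_2$. By Lemma~\ref{Lemma Complement} it has a centraliser there, which contains $C_1\join C_2$.
\end{proof}

\begin{example}
These conditions can fail. Take the Boolean ring $\F_2^3$, without a constant for its unit $u$, and let $e_1$, $e_2$, $e_3$ be its atoms. For each $a\in\{e_2+e_3,u\}$ and each element $c$, add a unary operation $t_{a,c}$ which sends $a$ to $c$ and everything else to~$0$. The resulting algebra $P$ is simple: if $n\neq 0$ is congruent to $0$, then any $c=t_{u,c}(u)$ is congruent to $t_{u,c}(u+n)=0$. Its proper subalgebras are the subrings of $\F_2e_1+\F_2e_2$ and of $\F_2e_1+\F_2e_3$, on which the new operations vanish. So $\Var(P)$ is locally semisimple. Both $\F_2e_2$ and $\F_2e_3$ commute with $\F_2e_1$, but their join $P$ does not.
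\end{example}

The next result measures the distance between actors and cores.

\begin{theorem}\label{Theorem Cores}
A locally semisimple variety has split extension cores if and only if
\begin{enumerate}
\item it is action representable, and
\item in each of its finite simple algebras, a subalgebra which normalises $S$ and $T$ also normalises $S\join T$.
\end{enumerate}
\end{theorem}
\begin{proof}
If cores exist, then (1) follows from Theorems~\ref{Theorem Logoi} and~\ref{Theorem Actors}, and (2) from Proposition~\ref{Proposition Criterion}.

Assume (1) and (2), so that centralisers exist. Let $B$ normalise $S$ and $T$ in~$A$; we prove that it normalises $U=S\join T$. After intersecting $B$, $S$ and $T$ with the finite subalgebras of $A$, by (F3) we may suppose that $A$ is a finite product of finite simple algebras. By~(2), $B$ normalises $V=\prod_i\pi_i(U)$, so that $V\join B=V\times Z$ for some $Z$. The projection $B'$ of $B$ to $V$ still normalises $S$ and $T$. It suffices to show that $B'\leq U$, since then $U\join B\leq U\times Z$.

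The algebra $U$ maps onto each simple factor of $V$, and by Lemma~\ref{Lemma Generation} each of these surjections is, up to isomorphism, the projection onto a simple factor of $U$. So the inclusion $U\to V$ is a product of diagonals $Q\to Q^n$. Consequently, $U$ is an intersection of equalisers of pairs $f$, $g\colon V\to Q$ with $f(U)=Q$.

Consider such a pair and an element $b\in B'$. By~\cite{BJ03}, there are binary terms $d_1,\dots,d_k$ such that $x=y$ if and only if all $d_j(x,y)$ vanish. Write $S\join B'=S\times C$. Both $f$ and $g$ map this algebra into $f(S)\times Z_Q(f(S))\leq Q$, and they have the same first component, because they agree on $S$ and send $C$ into the second factor. Hence $d_j(f(b),g(b))$ lies in $Z_Q(f(S))$. Likewise, it lies in $Z_Q(f(T))$. The intersection of these two subalgebras is zero, because its centraliser contains $f(S)\join f(T)=Q$. So $f(b)=g(b)$, as required.
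\end{proof}

\section{An action representable variety without cores}\label{Section Example}
From now on, an \defn{algebra} over a field $\K$ is a vector space with a bilinear multiplication, not necessarily associative or unital. Any variety of such algebras is semi-abelian, and its normal subalgebras are the two-sided ideals. Here $S$ and $C$ commute if and only if $SC=CS=0$, and $B$ normalises $S$ if and only if $BS+SB\subseteq S$.

Let $\K$ be a finite field. We define $X$ to be $\K^4$ with the multiplication whose table (row times column) is
\[
\begin{array}{c|cccc}
 & e_1 & e_2 & e_3 & e_4\\ \hline
e_1 & e_1 & 0 & e_4 & e_1+e_3\\
e_2 & 0 & e_2 & -e_4 & e_2-e_1\\
e_3 & -e_4 & e_4 & e_3 & e_3-e_1\\
e_4 & -e_1-e_3 & e_1-e_2 & e_1-e_3 & e_4
\end{array}
\]
Thus $xy=x\cdot y+\omega(x,y)$, where $x\cdot y$ is the coordinatewise product and $\omega$ is the alternating bilinear map with $\omega(e_i,e_j)=e_ie_j$ for $i\neq j$. We write $e_I=\sum_{i\in I}e_i$, and denote subsets of $\{1,2,3,4\}$ by words, so that $e_{12}=e_1+e_2$. Note that
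\[
U=\K e_1+\K e_3+\K e_4
\]
is a subalgebra of $X$.

\begin{proposition}\label{Proposition Subalgebras}
\begin{enumerate}
\item Each non-zero subalgebra of $X$ is either simple and non-abelian, or isomorphic to $\K\times\K$.
\item Each non-zero subalgebra of $X$ commutes with at most one non-zero subalgebra.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $xx=x\cdot x$ vanishes only for $x=0$, no non-zero subalgebra is abelian. In particular, commuting subalgebras $S$ and $C$ meet trivially, so that $S\join C\cong S\times C$. Once (1) is known, it thus suffices to prove (2) for subalgebras of dimension one.

\emph{Odd characteristic.} We have $2\,x\cdot y=xy+yx$ and $2\,\omega(x,y)=xy-yx$, so that subalgebras and ideals are such for each of the two operations. Hence a subalgebra $F$ has a basis of vectors $e_I$ indexed by pairwise disjoint non-empty sets, its \emph{blocks}, and each ideal of $F$ is spanned by part of this basis. We claim that for disjoint non-empty $I$ and $J$,
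\begin{equation}\label{Equation Pairs}
\omega(e_I,e_J)\in\K e_I\cup\K e_J
\quad\Longrightarrow\quad
\{e_I,e_J\}=\{e_1,e_2\}\ \text{ or }\ \{e_I,e_J\}=\{e_{12},e_3\}.
\end{equation}
On these two pairs, $\omega$ vanishes. On the four other pairs with $4\notin I\cup J$, its value is~$\pm e_4$. If $4\in J$, then the first three coordinates of $\omega(e_I,e_J)$ are those of $\omega(e_I,e_4)$, which are the columns of the table
\[
\begin{array}{c|rrrrrrr}
I & 1 & 2 & 3 & 12 & 13 & 23 & 123\\ \hline
x_1 & 1 & -1 & -1 & 0 & 0 & -2 & -1\\
x_2 & 0 & 1 & 0 & 1 & 0 & 1 & 1\\
x_3 & 1 & 0 & 1 & 1 & 2 & 1 & 2
\end{array}
\]
No column is a multiple of the corresponding $e_I$, and each has a non-zero entry indexed by an element of $I$. This proves~\eqref{Equation Pairs}, which gives (2) in dimension one. It also shows that a subalgebra with a proper one-dimensional ideal has just two blocks, and is isomorphic to $\K\times\K$.

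It remains to see that a subalgebra $F$ of dimension at least three is simple. If $\dim F=3$, then $F$ is the kernel of a linear form $\varphi$ of the shape $x_i$ or $x_i-x_j$. Suppose that $e_4\notin F$. If $\varphi$ is $x_4$, $x_4-x_1$ or $x_4-x_2$, then $F$ contains $e_3$ and one of $e_1$, $e_2$, whose product is $\pm e_4$. If $\varphi=x_4-x_3$, then $F$ contains $e_2$ and $e_{34}$, but not $e_2e_{34}=e_2-e_1-e_4$. Both cases are impossible, so $e_4\in F$. Then $F$ is stable under
\[
\omega(-,e_4)\colon x\mapsto (x_1-x_2-x_3,\;x_2,\;x_1+x_3,\;0),
\]
so that $\varphi(\omega(-,e_4))$ is a multiple of $\varphi$. Among the six forms $x_i$ and $x_i-x_j$ not involving $x_4$, only $x_2$ has this property. Hence $F=U$.

Finally, a non-zero ideal of $U$ or of $X$ contains some $e_i$, and therefore contains $e_4=e_1e_3=-e_2e_3$. It then contains $e_1e_4=e_1+e_3$, and thus $e_1$ and $e_3$. In the case of $X$, it also contains $e_2=e_2e_4+e_1$. So $U$ and $X$ are simple.

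\emph{Characteristic two.} Let $v$ be a vector in the reduced echelon basis of a subalgebra. Then $vv=v\cdot v$ lies in the subalgebra and has the same pivot coordinates as $v$. So $v\cdot v=v$, which means that $v\in\F_2^4$. Thus all subalgebras of $X$, and in particular all their ideals, are obtained by extension of scalars from $\F_2$. We may therefore assume that $\K=\F_2$.

Now $X$ is commutative and all of its elements are idempotent. Abbreviating $e_I$ to~$I$, and adding rows of the multiplication table, we find
\[
\begin{array}{c|cccc|c}
x & xe_1 & xe_2 & xe_3 & xe_4 & x'\\ \hline
1 & 1 & 0 & 4 & 13 & 2\\
2 & 0 & 2 & 4 & 12 & 1\\
3 & 4 & 4 & 3 & 13 & 12\\
4 & 13 & 12 & 13 & 4 & 13\\
12 & 1 & 2 & 0 & 23 & 3\\
13 & 14 & 4 & 34 & 0 & 4\\
14 & 3 & 12 & 134 & 134 & 34\\
23 & 4 & 24 & 34 & 23 & 234
\end{array}
\quad
\begin{array}{c|cccc|c}
x & xe_1 & xe_2 & xe_3 & xe_4 & x'\\ \hline
24 & 13 & 1 & 134 & 124 & -\\
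34 & 134 & 124 & 1 & 134 & 14\\
123 & 14 & 24 & 3 & 12 & 124\\
124 & 3 & 1 & 13 & 234 & 123\\
134 & 34 & 124 & 14 & 4 & -\\
234 & 134 & 14 & 14 & 234 & 23\\
1234 & 34 & 14 & 1 & 124 & -\\
 & & & & &
\end{array}
\]
In each row, the four products span a space of dimension at least three. So for $x\neq0$ there is at most one $x'\neq 0$ such that $xx'=0$; it is listed in the last column. This gives (2) in dimension one.

Next we determine the subalgebras of dimension three. Let $F$ be one, given as the kernel of $\varphi=ax_1+bx_2+cx_3+dx_4$. If $d=0$, then $e_4\in F$, so the form
\[
\varphi(xe_4)=(a+c)x_1+(a+b)x_2+(a+c)x_3
\]
is either $\varphi$ or zero. In the first case, $a=c=0$ and $F=U$. In the second, $a=b=c=1$, and $F$ would contain $e_{12}$ and $e_{13}$ but not their product $e_1$. If $d=1$, then $F$ has the basis $f_1=e_1+ae_4$, $f_2=e_2+be_4$, $f_3=e_3+ce_4$, and
\[
\varphi(f_1f_2)=a+ab+bc,\qquad \varphi(f_2f_3)=1+ab+ac+bc.
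\]
These vanish together only when $(a,b,c)=(1,1,0)$, in which case $F$ is the span $U'$ of $e_{14}$, $e_{24}$ and $e_3$.

Now let $N$ be a proper non-zero ideal of any subalgebra $F$. For $0\neq x\in N$, multiplication by $x$ maps $F$ into $N$, with a kernel of dimension at most one. Hence $\dim N=\dim F-1$, and \emph{$x'$ exists and lies in $F$ for every non-zero $x\in N$}. If $\dim F=2$, then $F=\K x+\K x'\cong\K\times\K$. The other cases do not occur:
\begin{itemize}
\item If $F=X$, then $N$ is $U$ or $U'$. Both contain $e_{134}$, for which $x'$ does not exist.
\item If $F=U'$, then the only $x\in F$ with $x'\in F$ are $e_3$ and $e_{12}$, whereas $N$ has three non-zero elements.
\item If $F=U$, then the only $x\in F$ with $x'\in F$ are $e_4$, $e_{13}$, $e_{14}$ and $e_{34}$. So $N=\{0,e_{13},e_{14},e_{34}\}$, which is not an ideal because $e_{14}e_1=e_3$.\qedhere
\end{itemize}
\end{proof}

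\begin{theorem}\label{Main theorem}
For every finite field $\K$, the semi-abelian variety $\Var(X)$ is action representable and has normalisers, but is not algebraically coherent. In particular, action accessibility does not imply algebraic coherence.
\end{theorem}
\begin{proof}
By Proposition~\ref{Proposition Subalgebras}(1) and Lemma~\ref{Lemma Generation}, the variety is locally semisimple and its finite simple algebras embed into $X$. By Proposition~\ref{Proposition Subalgebras}(2), each $S\leq X$ has a centraliser in $X$. If $S\leq P\leq X$, then $P\meet Z_X(S)$ is its centraliser in $P$. Theorem~\ref{Theorem Actors} now shows that $\Var(X)$ is action representable and has normalisers.

On the other hand, the idempotent $b=e_1+e_2$ satisfies
\[
be_1=e_1b=e_1,\qquad be_3=e_3b=0,\qquad be_4=e_2+e_3.
\]
So the subalgebra $\K b$ normalises $\K e_1$ and $\K e_3$. Their join is $U$, since $e_1e_3=e_4$, and $\K b$ does not normalise $U$. By Proposition~\ref{Proposition Criterion} the variety does not have split extension cores, and by Theorem~\ref{Theorem Logoi} it is not algebraically coherent.
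\end{proof}

\section{A variety with cores which is not action accessible}\label{Section Converse}
Let $\K$ again be a finite field. We define $W$ to be the algebra with basis $e$, $f$, $g$ in which
\[
ee=e,\qquad ff=f,\qquad gg=g,\qquad ef=e,\qquad eg=-e,
\]
while the other products of basis vectors are zero. Then $\K e\normal W$ and $W/\K e\cong\K\times\K$.

\begin{lemma}\label{Lemma W}
\begin{enumerate}
\item For $0\neq d\in W$, the space $\{x\in W\mid dx=xd=0\}$ has dimension at most one.
\item A one-dimensional ideal of a two-dimensional ideal of $W$ is equal to $\K e$.
\item Let $V\leq W^n$, where $n\geq 2$. An element $x\in W^n$ lies in $V$ as soon as, for all $i<j$, the pair $(x_i,x_j)$ lies in the corresponding projection of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $d=\lambda e+\mu f+\nu g$ and $x=ae+bf+cg$, the equations $dx=xd=0$ read
\[
\lambda(a+b-c)=0,\qquad (\lambda+\mu-\nu)a=0,\qquad \mu b=0,\qquad \nu c=0.
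\]
At least two of $\lambda$, $\lambda+\mu-\nu$, $\mu$, $\nu$ are non-zero, and any two of the forms $a+b-c$, $a$, $b$, $c$ are linearly independent.

(2) One-dimensional algebras are commutative, and $e=ef-fe=ge-eg$. So a two-dimensional ideal contains $e$, and is $\K e+\K f$ or $\K e+\K g$. For the same reason, a one-dimensional ideal of either of these contains $e$.

(3) Consider the algebras which have a finite chain of ideals, from zero to the whole algebra, whose successive quotients are isomorphic to the field $\K$. They include $W$ and are closed under finite products, subalgebras and quotients. So they include all finitely generated algebras in $\Var(W)$. Hence no non-zero algebra in $\Var(W)$ has zero multiplication, which means that $AA=A$ for every $A$ in $\Var(W)$. For ideals $L$, $M$, $N$ of any algebra in this variety, we deduce that
\[
L\meet(M+N)\subseteq L(M+N)\subseteq (L\meet M)+(L\meet N).
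\]
So $\Var(W)$ is congruence distributive. Being congruence permutable as well, it has a majority term~\cite{Pixley}. The Baker--Pixley theorem~\cite{BP} says that (3) holds for every algebra with a majority term.
\end{proof}

\begin{theorem}\label{Theorem Converse}
For every finite field $\K$, the variety $\Var(W)$ is algebraically coherent, but not action accessible.
\end{theorem}
\begin{proof}
Say that an element $b$ \emph{stabilises} a subspace $S$ when $bS+Sb\subseteq S$. By Theorem~\ref{Theorem Logoi} and Proposition~\ref{Proposition Criterion}, coherence follows if we show that an element $b$ which stabilises subalgebras $S$ and $T$ also stabilises $V=S\join T$.

Each element of $V$ involves only finitely many elements of $S$ and $T$, so we may work in a finitely generated algebra. Taking inverse images, we may suppose that this algebra is free, and thus contained in some $W^n$ with $n\geq2$. By Lemma~\ref{Lemma W}(3), we may take $n=2$. We shall twice use the fact that \emph{if the join of two subalgebras has dimension at most two, then it is their sum}.

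Write $b=(b_1,b_2)$, and let $S_i$, $T_i$, $V_i\leq W$ be the projections of $S$, $T$, $V$. By Goursat's lemma, there are surjections $q_i\colon V_i\to Q$ such that
\[
V=\{(x_1,x_2)\in V_1\times V_2\mid q_1(x_1)=q_2(x_2)\}.
\]
The element $b_i$ stabilises $V_i$, because $V_i$ is either $W$ or $S_i+T_i$. It also stabilises $N_i=\Ker(q_i)$. This is clear if $b_i\in V_i$, or if $N_i$ is $0$ or $V_i$. Otherwise $\dim N_i=1$ and $\dim V_i=2$, and $V_i$ is an ideal of $W=V_i+\K b_i$. Then $N_i\normal W$ by Lemma~\ref{Lemma W}(2).

Left and right multiplication by $b_i$ therefore induce linear maps $l_i$, $r_i\colon Q\to Q$, and we must show that $l_1=l_2$ and $r_1=r_2$. These equalities hold on the images $\bar S$ and $\bar T$ of $S$ and $T$ in $Q$, because $b$ stabilises $S$ and $T$. If $\dim Q\leq 2$, then $Q=\bar S+\bar T$ and we are done. If not, then the $q_i$ are isomorphisms $W\to Q$, and $d=q_1(b_1)-q_2(b_2)$ annihilates $\bar S+\bar T$ on both sides. This space has dimension at least two, since the subalgebras $\bar S$ and $\bar T$ generate $Q$. So $d=0$ by Lemma~\ref{Lemma W}(1), which finishes the proof of coherence.

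For the second statement, let $Y=\K e$, and suppose that $(v,w)$ is a morphism from $E(W)$ to a faithful object of $\SplExt(Y)$. The idempotent $z=f+g$ spans a subalgebra $C$ which commutes with $Y$. So the split extension $Y\to Y\times C\rightleftarrows C$ has two morphisms to $E(W)$, given on middle objects by $(y,c)\mapsto(y+c,c)$ and $(y,c)\mapsto(y,0)$. Their composites with $(v,w)$ are equal, whence $w(z)=0$. Then $w(f)=w(zf)=0$, so that $v(f,f)=0$ and
\[
v(e,0)=v\bigl((e,0)(f,f)\bigr)=0.
\]
This contradicts the fact that $v$ is the identity on $Y$.
\end{proof}

\section{Finite and infinite fields; consequences}\label{Section Consequences}
Together, the two examples give the exact range of validity of the equivalence in~\cite{GTVV}.

\begin{theorem}\label{Theorem Fields}
For a field $\K$, the following are equivalent:
\begin{tfae}
\item $\K$ is infinite;
\item every action accessible variety of $\K$-algebras is algebraically coherent;
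\item every action representable variety of $\K$-algebras is algebraically coherent;
\item every algebraically coherent variety of $\K$-algebras is action accessible.
\end{tfae}
\end{theorem}
\begin{proof}
Over an infinite field, a variety of algebras is action accessible if and only if it is algebraically coherent; see~\cite[Section~2]{GTVV} or~\cite[Corollary~8.7]{Logoi}. So (i) implies (ii) and~(iv). Clearly, (ii) implies (iii). If $\K$ is finite, then (iii) fails by Theorem~\ref{Main theorem} and (iv) fails by Theorem~\ref{Theorem Converse}.
\end{proof}

\begin{remark}
Gran and Gray~\cite{Gran-Gray} study internal groupoids in semi-abelian categories which are action representable, algebraically coherent and have normalisers. By Theorem~\ref{Main theorem}, the second of these hypotheses is not a consequence of the other two. Moreover, a semi-abelian category with normalisers is fibrewise algebraically cartesian closed~\cite{Bourn-Gray}. So $\Var(X)$ is also a variety of the kind asked for in~\cite[Open problem~7.4]{Logoi}.
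\end{remark}

\begin{remark}
By Lemma~\ref{Lemma W}(1), the centraliser of the ideal $\K e$ of $W$ is $\K(f+g)$, which is not an ideal. So although centralisers exist in every algebraically coherent semi-abelian variety, the centraliser of a normal subalgebra need not be normal there.
\end{remark}

\begin{problem}
Over an infinite field, the only non-abelian action representable varieties of algebras are those of Lie and quasi-Lie algebras~\cite{GTVV}. Over a finite field, Theorem~\ref{Theorem Actors} covers the locally semisimple varieties only. Which other varieties are action representable?
\end{problem}

\end{document}
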